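\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathSymbol{\Be}{\mathord}{mcy}{"42}

\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\cores}{Cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gal}{Gal}
\newcommand{\brnr}{\br_{\rm nr}}
\newcommand{\kbar}{{\overline k}}
\newcommand{\ov}{\overline}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\G}{{\bf G}_m}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ssu}{^{\rm ssu}}
\newcommand{\sab}{^{\rm sab}}
\newcommand{\sss}{^{\rm ss}}

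\title[Homogeneous spaces of non-linear groups]{The Manin obstruction on homogeneous spaces of non-linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harari and Szamuely proved that the Manin obstruction controls the Hasse principle for
torsors under semi-abelian varieties over a number field, provided that a
Tate--Shafarevich group is finite. Under the same hypothesis we treat homogeneous spaces
of an arbitrary connected algebraic group, with arbitrary stabilisers. Let $F$ be the
component group of the image of the stabiliser in the abelian quotient. If there is no Manin
obstruction, there is a zero-cycle of degree a power of $|F|$, and there is a rational point
when $F$ is trivial and the stabiliser has solvable component group. The condition on $F$ is
optimal: every nonzero finite subgroup of every abelian variety gives rise to a
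counterexample to the Hasse principle that the Brauer group does not explain. For connected
stabilisers, and for stabilisers of commutative type, we show that the finite group of
classes which are constant at the finite places suffices over every number field.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Hasse principle for homogeneous spaces of connected algebraic
groups, not necessarily linear, over a number field $k$. Our aim is to find out how far the
theorem of Harari and Szamuely \cite{hs} on torsors under semi-abelian varieties extends.

We first fix notation for the Manin obstruction. Let $\Omega$ be the set of places of $k$,
and $k_\Omega$ the product of the completions $k_v$. If $X$ is a smooth geometrically
integral $k$-variety, summing local invariants defines pairings
$$
X({\bf A}_k)\times \br X\to\Q/\Z\qquad\text{and}\qquad X(k_\Omega)\times\brnr X\to\Q/\Z,
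$$
where $\brnr X$ is the Brauer group of a smooth compactification. Both vanish on rational
points and on classes coming from $\br k$, which we call constant. Write $\br_aX$ for the
kernel of $\br X\to\br (X\times_k\kbar)$ modulo constant classes, and for a finite set
$\Sigma\subset\Omega$ put
$$
\Be_\Sigma(X):=\ker\Bigl(\br_aX\to\prod_{v\notin\Sigma}\br_a(X\times_kk_v)\Bigr).
$$
These classes are unramified. We write $\Be(X)$ when $\Sigma$ is empty, and $\Be_\infty(X)$
when $\Sigma$ is the set of real places.

Theorem 1.1 of \cite{hs} says that a torsor $X$ under a semi-abelian variety has a rational
point as soon as it has an adelic point orthogonal to $\Be(X)$, provided that the abelian
quotient has finite Tate--Shafarevich group. Now let $G$ be any connected algebraic
$k$-group. It is an extension
$$
1\to L\to G\to A\to 1
$$
of an abelian variety by a connected linear group. Our first main result puts no restriction
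on the homogeneous space.

\begin{theo}\label{thm1}
Let $X$ be a homogeneous space of $G$ with geometric stabiliser $H$, and let $F$ be the
group of connected components of the image of $H$ in $A$. Assume that $\Sha(A)$ is finite,
and that some point of $X(k_\Omega)$ is orthogonal to $\brnr X$.
\begin{enumerate}
\item There is a zero-cycle on $X$ whose degree is a power of $|F|$.
\item If $F$ is trivial and $\pi_0(H)$ is solvable, then $X$ has a $k$-rational point.
\end{enumerate}
\end{theo}

The group $F$ is trivial when $H$ is connected, and also when $H$ is an arbitrary subgroup
of $L$. For torsors the theorem is due to Harari \cite{har}, and for connected stabilisers to
Borovoi, Colliot-Th\'el\`ene and Skorobogatov (\cite{bcs}, Theorem A.1). For linear $G$,
part (1) is a theorem of Harpaz and Wittenberg \cite{hw}, and part (2) follows from the work
of Borovoi \cite{bor96} and the recent preprint of Demeio \cite{dem}. We use these results on
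linear groups. Disconnected stabilisers in non-linear groups were considered by Demeio in
\cite{demetale}, but for strong approximation and with the finer \'etale Brauer--Manin
obstruction.

For linear groups, a conjecture of Colliot-Th\'el\`ene predicts that the Manin obstruction
is the only one whatever the stabiliser. One might hope that the same holds for all connected
groups, given the finiteness of $\Sha(A)$. Our second result shows that this is false, and
that part (2) fails for \emph{every} nonzero finite subgroup $F$.

\begin{theo}\label{thm2}
Let $A$ be an abelian variety over $k$, and $F\subset A$ a nonzero finite $k$-subgroup.
\begin{enumerate}
\item For some $n$ there is a homogeneous space $X$ of $\SL_n\times A$, whose stabiliser is
nilpotent and has image $F$ in $A$, such that $X(k)=\emptyset$ although some point of
$X({\bf A}_k)$ is orthogonal to the whole of $\br X$.
\item For some connected reductive group $Q$ there is a homogeneous space $X_1$ of
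$Q\times A$, whose stabiliser is finite and commutative and has image $F$ in $A$, such that
$X_1(k)=\emptyset$ although some point of $X_1(k_\Omega)$ is orthogonal to $\brnr X_1$.
\end{enumerate}
\end{theo}

Nothing is assumed here about $A(k)$ or $\Sha(A)$. As in the examples of Poonen \cite{poo}
and of Colliot-Th\'el\`ene, P\'al and Skorobogatov \cite{cps}, the rational fibres of a
fibration are obstructed by Brauer classes that do not extend to the total space. Nilpotent
stabilisers were used by Demarche \cite{demarche} to obtain counterexamples for integral
points.

An important feature of the theorem in \cite{hs} is that $\Be(X)$ is finite, whereas
$\brnr X/\br k$ is in general infinite. Skorobogatov (\cite{sko}, p.~133) asked whether
$\Be(X)$ suffices for torsors under all connected groups. By \cite{bcs} the answer is
positive over totally imaginary fields and negative over $\Q$. Our third result restores a
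canonical finite group over every number field.

To state it, let $G\sab$ be the largest semi-abelian quotient of $G$, and $G\ssu$ the kernel
of $G\to G\sab$. The group $G\ssu$ is an extension of a semisimple group $G\sss$ by a
unipotent group. For a linear group $H$ we put $H\ssu:=(H^0)\ssu$.

\begin{theo}\label{thm3}
Let $X$ be a homogeneous space of $G$ with geometric stabiliser $H$, and assume that
$\Sha(A)$ is finite. Suppose that either
\begin{enumerate}
\item[(a)] $H$ is connected, or
\item[(b)] $G\sss$ is simply connected, $H$ is linear and $H/H\ssu$ is commutative.
\end{enumerate}
Then $\Be_\infty(X)$ is finite, and if some point of $X(k_\Omega)$ is orthogonal to it, then
$X(k)\neq\emptyset$. When $G$ is solvable, orthogonality to $\Be(X)$ is enough.
\end{theo}

In case (b) the group $F$ may be arbitrary. Theorem \ref{thm2} shows that neither the
commutativity nor the simple connectedness can be dropped there. The proof of Theorem
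\ref{thm3} combines \cite{hs} with the reductions of \cite{bor96} and \cite{bcs}. We also
determine the groups for which Skorobogatov's question has a positive answer (Proposition
\ref{skoprop}).

The main new ingredient in Theorem \ref{thm1} is the fact that, when $F$ is trivial, every
unramified Brauer class on a rational fibre of the Albanese map extends to $X$ (Proposition
\ref{extend}). This holds for equivariant fibrations with arbitrary fibres, and yields a
general fibration theorem (Theorem \ref{fibration}).

Two questions remain open. The solvability assumption serves only for the linear group $L$,
and removing it is equivalent to the Hasse principle part of Colliot-Th\'el\`ene's conjecture
for homogeneous spaces of linear groups. Also, we do not know whether the degree in Theorem
\ref{thm1} (1) can always be taken to be one. On the other hand, some hypothesis on $\Sha(A)$
is unavoidable, since a nonzero divisible element would give a torsor under $A$ with no Manin
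obstruction \cite{creutz}.

\section{Preliminaries}\label{secprel}

All varieties are smooth and geometrically integral. We write $\Gamma=\gal(\kbar|k)$ and
$\ov V=V\times_k\kbar$, and $\widehat M$ denotes the module of geometric characters of a
group $M$. We use the following standard properties of $\brnr$ (see \cite{ctsk}). It is a
stable birational invariant, and it is preserved by pullback along arbitrary morphisms and by
corestriction along finite \'etale coverings. Moreover, an element of $\brnr V$ vanishes on
$V(k_v)$ for almost all $v$. The inclusion $\Be_\Sigma(V)\subset\brnr V/\br k$ results from
\cite{san}, (6.1.4). Recall also that the finiteness of $\Sha(A)$ passes to quotients of $A$.

We now collect the results from the literature on which the proofs rest.

\begin{theo}[Harari--Szamuely]\label{hsthm}
Let $W$ be a torsor under a semi-abelian variety whose abelian quotient has finite
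Tate--Shafarevich group. Let $\Sigma\subset\Omega$ be finite, and let $(w_v)\in W(k_\Omega)$ be
orthogonal to $\Be_\Sigma(W)$. Then there is a point of $W(k)$ which is as close as we wish
to $w_v$ for finite $v\in\Sigma$, and lies in the connected component of $w_v$ for archimedean
$v\in\Sigma$.
\end{theo}

Indeed, $W$ is trivial by \cite{hs}, Theorem 1.1. The approximation is \cite{hs},
Proposition 5.3 (2), combined with the comparison of the local duality pairing and the
evaluation pairing in \S 6 of that paper.

\begin{theo}[Sansuc \cite{san}, Proposition 6.10; see \cite{bd}, Theorem 2.8]\label{sansuc}
Let $V'\to V$ be a torsor under a connected linear group $D$ over a field of characteristic
$0$. Let $m,\,{\rm pr}:D\times V'\to V'$ be the action and the projection. Then the sequence
$$
\pic D\to\br V\to\br V'\xrightarrow{\ m^*-{\rm pr}^*\ }\br(D\times V')
$$
is exact. If $D=D\ssu$ and $D\sss$ is simply connected, then $\br_aV\to\br_aV'$ is an
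isomorphism.
\end{theo}

\begin{theo}\label{linear}
Let $Z$ be a homogeneous space of a connected linear $k$-group $L$, with geometric
stabiliser $H$.
\begin{enumerate}
\item Suppose that $L=L\ssu$, that $L\sss$ is simply connected and that $H=H\ssu$. If $Z$ has
points at all real places, then $Z(k)\neq\emptyset$.
\item If there is a family of local zero-cycles of degree $d$ orthogonal to $\brnr Z$, then
$Z$ has a zero-cycle of degree $d$.
\item If $\pi_0(H)$ is solvable and some point of $Z(k_\Omega)$ is orthogonal to $\brnr Z$,
then $Z(k)\neq\emptyset$.
\end{enumerate}
\end{theo}

\begin{proof}
Part (1) is due to Borovoi (\cite{bor93}, \S 7 and \cite{bor96}, Proposition 3.4). Part (2)
follows from \cite{hw}, Th\'eor\`eme A; see also \cite{lw}, Theorem 1.1 for a sharper form.
Part (3) is \cite{bor96}, Theorem 2.2 for connected $H$, and \cite{dem}, Theorem 1.1 for
finite $H$ and simply connected $L$. We recall how the method of \cite{hw} gives the general
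case.

Call a variety $V$ \emph{unobstructed} if some point of $V(k_\Omega)$ is orthogonal to
$\brnr V$. This property passes from the source to the target of any morphism. We need two
facts.

(i) A torsor under a torus over an unobstructed rationally connected variety has an
unobstructed twist (\cite{hw}, Corollaire 2.2).

(ii) Let $T\to P$ be a surjection of tori with $P$ quasi-trivial, and $V\to P$ a smooth
$T$-equivariant morphism with rationally connected fibres. If $V$ is unobstructed, then so
is the fibre over some point of $P(k)$ (\cite{dem}, Theorem 1.4).

We first reduce to the case where $L$ is semisimple and simply connected. Homogeneous spaces
of unipotent groups have rational points, so we may divide $Z$ and $L$ by the unipotent
radical. By \cite{san}, Lemme 1.10, there is then a central isogeny
$L_1\times P_1\to L^m\times P_2$ with $m\geq 1$, where $L_1$ is simply connected semisimple and
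$P_1$, $P_2$ are quasi-trivial tori. Embed $P_1$ in some $\SL_n$. The contracted product
$\SL_n\times^{P_1}(Z^m\times P_2)$ is a homogeneous space of $\SL_n\times L_1$ whose stabiliser
has solvable component group. It receives a morphism from $Z$, so it is unobstructed. As
$H^1(k,P_1)=0$, its fibres over the rational points of $\SL_n/P_1$ are isomorphic to
$Z^m\times P_2$. We may therefore use it in place of $Z$.

Now $\kbar[Z]^\times=\kbar^\times$ and $\pic\ov Z=\widehat H$. We argue by induction on
$|\pi_0(H)|$, starting from the connected case. Let $\Phi$ be the finite $k$-group dual to
the torsion subgroup of $\pic\ov Z$; geometrically it is $\pi_0(H)^{\rm ab}$. Since $Z$ is
unobstructed, there is a $\Phi$-torsor $Z'\to Z$ whose type is the inclusion
$\widehat\Phi\subset\pic\ov Z$ (\cite{sko}, \S 6.1). Choose an exact sequence
$1\to\Phi\to T\to P\to 1$ with $T$ a torus and $P$ quasi-trivial (\cite{ctsa}, Proposition 1.3).
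By (i), the variety $Z'\times^\Phi T'$ is unobstructed for some $k$-torsor $T'$ under $T$. It maps
equivariantly to $T'/\Phi\cong P$, so by (ii) some twist of $Z'$ is unobstructed. As $L$ is
simply connected, its action lifts to this twist and makes it a homogeneous space with
stabiliser $\ker(H\to\pi_0(H)^{\rm ab})$. The induction hypothesis applies.
\end{proof}

\section{Extension of Brauer classes from a fibre}\label{secext}

In this section and the next, $G$ is a connected $k$-group with linear part $L$ and abelian
quotient $A$, and $\Sha(A)$ is finite. We begin by passing to a commutative subgroup.

\begin{lem}\label{lemN}
There is a connected commutative $k$-subgroup $N\subset G$ which maps onto $A$ with connected
kernel $D:=N\cap L$.
\end{lem}

\begin{proof}
By a theorem of Rosenlicht (see \cite{brion}, \S 5.1), the neutral component $C$ of the centre
of $G$ maps onto $A$. Let $T$ be a maximal torus of $L$ and put $N=T\cdot C$. The group
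$C\cap L$ is central in $L$, and is the product of a group of multiplicative type and a
unipotent group. The first factor lies in $T$ and the second is connected. Hence
$N\cap L=T\cdot(C\cap L)$ is connected.
\end{proof}

We fix $N$ and $D$, and denote by $\Lambda$ the group of classes in $\brnr D$ that vanish at
the unit element. Pullbacks of Brauer classes will be written in functional notation. For
instance, the formula in the next lemma is an equality in $\br(D\times Z)$.

\begin{lem}\label{lemlambda}
The group $\Lambda$ is finite. If $D$ acts on a variety $Z$ and $\alpha\in\brnr Z$, there is
an element $\lambda\in\Lambda$ such that
$$
\alpha(dz)=\alpha(z)+\lambda(d).
$$
\end{lem}

\begin{proof}
Let $D^c$ be a smooth compactification of $D$. It is geometrically rational, so
$\br\ov D{}^c=0$, and $\pic\ov D{}^c$ is a lattice which does not change under extensions of
algebraically closed fields. For any field $K\supset k$, the Hochschild--Serre spectral
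sequence therefore identifies the group of classes in $\br D^c_K$ vanishing at $1$ with
$H^1(K,\pic\ov D{}^c)$. For $K=k$ this gives the finiteness of $\Lambda$. For $K=k(Z)$ we obtain
the same group $\Lambda$ by inflation-restriction, because $k$ is algebraically closed in
$k(Z)$.

The class $\alpha(dz)-\alpha(z)$ is unramified on $D\times Z$ and vanishes on $\{1\}\times Z$.
Its restriction to $D_{k(Z)}$ thus comes from some $\lambda\in\Lambda$. We conclude by the
injectivity of $\br(D\times Z)\to\br D_{k(Z)}$.
\end{proof}

The arithmetic of the abelian variety enters through the following lemma.

\begin{lem}\label{lemlift}
Every $\lambda\in\Lambda$ is the restriction of a class $\lambda'\in\br N$ satisfying
$$
\lambda'(n_1n_2)=\lambda'(n_1)+\lambda'(n_2).
$$
Moreover, $\lambda'$ vanishes on $N(k_v)$ for almost all $v$.
\end{lem}

\begin{proof}
Let $\mu$ be the sheaf of all roots of unity. For a connected commutative $k$-group $M$, let
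$h(M)\subset H^2(M,\mu)$ be the subgroup of classes that vanish on $\ov M$ and at the unit
element. The Hochschild--Serre spectral sequence gives an isomorphism
$$
h(M)\cong H^1(k,H^1(\ov M,\mu)),
$$
functorial in $M$. Here $H^1(\ov M,\mu)$ is the group of continuous homomorphisms from the full
Tate module of $M$ to $\mu$. In particular $h$ is an additive functor, so the elements of
$h(N)$ satisfy the required identity.

Over every field containing $k$ the Picard group of $D$ is torsion, so that
$H^2(D,\mu)\cong\br D$ by the Kummer sequence. Hence we may regard $\lambda$ as an element of
$h(D)$. If $v$ is real, then $D_{k_v}$ is a rational variety, being a product of a vector
group and a real torus. Since $\lambda$ is unramified and vanishes at $1$, its image in
$h(D_{k_v})$ is zero.

As $D$ is connected, the Tate modules of $D$, $N$ and $A$ form a short exact sequence. Dually
we obtain an exact sequence of $\Gamma$-modules
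$$
0\to A^*(\kbar)_{\rm tors}\to H^1(\ov N,\mu)\to H^1(\ov D,\mu)\to 0,
$$
where $A^*$ is the dual abelian variety. The obstruction to lifting $\lambda$ to $h(N)$ lies
in $H^2(k,A^*(\kbar)_{\rm tors})=H^2(k,A^*)$, and we have just seen that it vanishes at the
real places. But the map
$$
H^2(k,A^*)\to\bigoplus_{v\ {\rm real}}H^2(k_v,A^*)
$$
is injective (\cite{adt}, Corollary I.6.24 and Theorem I.6.26). So $\lambda$ lifts, and we
let $\lambda'$ be the image of a lift in $\br N$.

For the last assertion, spread out the sequence $1\to D\to N\to A\to 1$ and the class
$\lambda'$ over an open subset of the spectrum of the ring of integers. For almost all $v$,
Lang's theorem and Hensel's lemma show that $N(\mathcal O_v)$ maps onto
$A(\mathcal O_v)=A(k_v)$, whence $N(k_v)=N(\mathcal O_v)\cdot D(k_v)$. Again for almost all $v$,
the class $\lambda'$ vanishes on the first factor because $\br\mathcal O_v=0$, and on the second
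because $\lambda$ is unramified.
\end{proof}

For each of the finitely many $\lambda\in\Lambda$ we fix such a class $\lambda'$ once and for
all. Given a quasi-projective variety $Z$ with an action of $D$, we denote by $N\times^DZ$ the
quotient of $N\times Z$ by the action $d\cdot(n,z)=(nd^{-1},dz)$, and by $[n,z]$ the image of
$(n,z)$.

\begin{prop}\label{extend}
Let $\alpha\in\brnr Z$, and let $\lambda$ be as in Lemma \ref{lemlambda}. There is a class
$\widetilde\alpha\in\brnr(N\times^DZ)$ such that
\begin{equation}\label{formula}
\widetilde\alpha([n,z])=\alpha(z)+\lambda'(n).
\end{equation}
In particular, the restriction map $\brnr(N\times^DZ)\to\brnr Z$ is surjective.
\end{prop}

\begin{proof}
Some power of an ample line bundle on $Z$ admits a $D$-linearisation, so $Z$ embeds
equivariantly in a projective space. Taking the closure and an equivariant resolution of
singularities, we may assume that $Z$ is projective. It again carries a linearised ample line
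bundle, so by descent along $N\to A$ the quotient $N\times^DZ$ is a smooth projective scheme
over $A$. All its Brauer classes are then unramified.

The class $\alpha(z)+\lambda'(n)$ on $N\times Z$ is invariant under $D$, since
$$
\alpha(dz)+\lambda'(nd^{-1})=\alpha(z)+\lambda(d)+\lambda'(n)-\lambda(d)
$$
in $\br(D\times N\times Z)$. By Theorem \ref{sansuc} it comes from $N\times^DZ$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secthm1}

Let $F\subset A$ be a finite $k$-subgroup of exponent $e$, and let $E$ be the inverse image of
$F$ in the $e$-torsion subgroup $N[e]$. As $D$ is divisible, $E$ is an extension of $F$ by
$D[e]$. Thus $|E|$ divides a power of $|F|$, and $E$ is trivial if $F$ is. If $z$ is a
$k_v$-point of a variety on which $E$ acts, we write $E\cdot z$ for the pushforward of the
fundamental cycle of $E_{k_v}$ by $\varepsilon\mapsto\varepsilon z$. It is a zero-cycle of
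degree $|E|$.

We shall deduce Theorem \ref{thm1} from the following statement, in which $X$ need not be
homogeneous.

\begin{theo}\label{fibration}
Let $X$ be a quasi-projective variety with an action of $G$, and $f:X\to Y$ an equivariant
morphism with geometrically integral fibres to a torsor under $A/F$. Assume that $\Sha(A)$ is
finite, and let $(x_v)\in X(k_\Omega)$ be orthogonal to $\brnr X$. Then there exist $y\in Y(k)$
and $(z_v)\in X_y(k_\Omega)$ such that the family $(E\cdot z_v)$ is orthogonal to $\brnr X_y$.
Moreover, $z_v$ may be chosen as close as we wish to $x_v$ at finitely many prescribed finite
places.
\end{theo}

\begin{proof}
Put $B=A/F$ and $y_v=f(x_v)$, and let $D'$ be the kernel of $N\to B$. Let $Y(k_\Omega)_\bullet$
be the product of the $Y(k_v)$, with each archimedean factor replaced by its set of connected
components. The point $(y_v)$ is orthogonal to $\br Y$, so by Theorem \ref{hsthm} it lies in
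the closure of $Y(k)$ in $Y(k_\Omega)_\bullet$.

The cokernel of $N(k)\to B(k)$ is finitely generated by the Mordell--Weil theorem and embeds in
the torsion group $H^1(k,D')$, so it is finite. Hence $Y(k)$ is a finite union of
$N(k)$-orbits, and $(y_v)$ lies in the closure of a single orbit $N(k)y_0$. The orbits of
$N(k_v)$ on $Y(k_v)$ are open and closed, so $y_v\in N(k_v)y_0$ for \emph{all} places $v$.

By Lemma \ref{lemlift} there is a finite set $\Sigma$, containing the archimedean and the
prescribed places, such that all the classes $\lambda'$ vanish on $N(k_v)$ for $v\notin\Sigma$.
For $v\in\Sigma$ choose an open subgroup $U_v\subset N(k_v)$ on which they all vanish. We take
the neutral component if $v$ is archimedean, and an arbitrarily small subgroup otherwise. The
image of $U_v$ in $B(k_v)$ is open, so there is a point $y\in N(k)y_0$ with $y_v\in U_vy$ for all
$v\in\Sigma$. We may thus write $y_v=n_vy$ for all $v$, with $n_v\in N(k_v)$ and with $n_v\in U_v$
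for $v\in\Sigma$. By construction
\begin{equation}\label{vanish}
\lambda'(n_v)=0\qquad\text{for all }\lambda\in\Lambda\text{ and all }v\in\Omega.
\end{equation}
Put $Z=X_y$, which is smooth by equivariance, and $z_v=n_v^{-1}x_v\in Z(k_v)$. These points
satisfy the approximation condition.

Let $\alpha\in\brnr Z$, and let $\widetilde\alpha\in\brnr(N\times^DZ)$ be given by Proposition
\ref{extend}. Since $X\cong N\times^{D'}Z$, the morphism
$$
\pi:N\times^DZ\to X,\qquad [n,z]\mapsto nz
$$
is a torsor under $D'/D=F$. The group $E$ acts on it through its quotient $F$, by
$\varepsilon\cdot[n,z]=[n\varepsilon^{-1},\varepsilon z]$. With $r=|E|/|F|$ we therefore have an
equality of zero-cycles $r\,\pi^*(x_v)=E\cdot[n_v,z_v]$. Evaluate $\widetilde\alpha$ on both
sides. Using (\ref{formula}), the additivity of $\lambda'$ and (\ref{vanish}), we find
$$
r\,(\cores_\pi\widetilde\alpha)(x_v)=\alpha(E\cdot z_v)-c\qquad\text{in }\br k_v,
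$$
where $c\in\br k$ is the value of $\lambda'$ on the fundamental cycle of $E\subset N$. Now sum
the local invariants. The left hand side contributes zero because
$\cores_\pi\widetilde\alpha\in\brnr X$, and $c$ contributes zero by global reciprocity. Hence
$(E\cdot z_v)$ is orthogonal to $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Dividing $G$ by the kernel of its action replaces $A$, $F$ and $\pi_0(H)$ by quotients. So we
may assume that the action is faithful, in which case $H$ is linear (\cite{brion},
Proposition 3.1.6). The image of $H$ in $A$ is then finite. It does not depend on the chosen
geometric point of $X$, so it is a $k$-subgroup, which we identify with $F$. The quotient
$Y=X/L$ is a torsor under $A/F$. The fibres of $X\to Y$ are homogeneous spaces of $L$, with
stabilisers conjugate in $G$ to $H\cap L$.

Theorem \ref{fibration} provides a rational fibre $Z$ and a family of local zero-cycles of
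degree $|E|$ on $Z$ orthogonal to $\brnr Z$. By Theorem \ref{linear} (2) there is a zero-cycle
of degree $|E|$ on $Z$, and a suitable multiple of it has degree a power of $|F|$. This proves
(1). If $F$ is trivial, then the local zero-cycles are points and $H\cap L=H$, so (2) follows
from Theorem \ref{linear} (3).
\end{proof}

\begin{rema}
Suppose that $H\subset L$. If the rational points are dense in the Brauer--Manin set of each
rational fibre, Theorem \ref{fibration} shows that $(x_v)$ can be approximated by points of
$X(k)$ at any finite set of finite places. By \cite{dem}, Theorem 1.1, this applies when $L$ is
semisimple and simply connected and $H$ is finite and solvable.
\end{rema}

\section{The obstruction given by locally constant classes}\label{secbe}

In this section we prove Theorem \ref{thm3}. We need two well-known lemmas.

\begin{lem}\label{lemz}
There is a central extension $1\to P\to G'\to G\to 1$ with $P$ a quasi-trivial torus and
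$(G')\sss$ simply connected.
\end{lem}

\begin{proof}
By pulling back, it suffices to treat the quotient of $G$ by the unipotent radical of $L$. In
that case there is a central isogeny $G^{\rm sc}\times C\to G$, where $G^{\rm sc}$ is the
universal covering of $G\sss$ and $C$ is the neutral component of the centre. Embed its kernel
$\nu$ in a quasi-trivial torus $P$, and put $G'=(G^{\rm sc}\times C\times P)/\nu$. The map
$G^{\rm sc}\to G'$ is then injective.
\end{proof}

\begin{lem}\label{lemqt}
Let $V'\to V$ be a torsor under a quasi-trivial torus. Then $V'(K)\to V(K)$ is surjective for
every field $K\supset k$, and $\Be_\Sigma(V)\cong\Be_\Sigma(V')$ for every finite set $\Sigma$.
\end{lem}

\begin{proof}
The first claim is Hilbert's Theorem 90. It shows that $V'$ is birational over $V$ to the
product of $V$ with an affine space. Hence pullback identifies the unramified Brauer groups of
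$V$ and $V'$ over every extension of $k$. The second claim follows, because the classes in
$\Be_\Sigma$ are unramified.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In case (a), divide $G$ by the kernel of the action, and then replace it by the group $G'$ of
Lemma \ref{lemz}. The stabiliser becomes connected and linear, so we are in case (b). These
operations preserve solvability.

Let $X^c$ be a smooth compactification of $X$. Its Albanese variety is a quotient of $A$, so
$\Be(X)=\Be(X^c)$ is finite by \cite{bcs}, Proposition 2.14. The quotient
$\Be_\infty(X)/\Be(X)$ embeds in the product of the finite groups $\br_a(X^c\times_kk_v)$ for
$v$ real. Hence $\Be_\infty(X)$ is finite.

We now use a construction of Borovoi \cite{bor96}. The group $H/H\ssu$ is of multiplicative
type. Choose a finite Galois extension $K|k$ such that $H$ is the stabiliser of a point
$x\in X(K)$ and $H/H\ssu$ embeds in a split $K$-torus $T$. Then $(G_K\times T)/H\to X_K$ is a
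$G_K$-equivariant $T$-torsor. Take its Weil restriction and pull it back along
$X\to R_{K/k}X_K$. We obtain a $G$-equivariant torsor $X'\to X$ under the quasi-trivial torus
$P=R_{K/k}T$, and $X'$ is a homogeneous space of $G\times P$. The group $H$ acts on the
geometric fibre over $x$ through a homomorphism to $\ov P$, one of whose components is the
chosen map to $T$. Therefore the stabiliser in $G$ of a point of this fibre is $H\ssu$, which
is contained in $G\ssu$.

The quotient $W=X'/G\ssu$ is a torsor under a quotient of the semi-abelian variety
$G\sab\times P$. The fibres of $X'\to W$ are homogeneous spaces of $G\ssu$ of the kind considered
in Theorem \ref{linear} (1). By Lemma \ref{lemqt}, the given point lifts to a point of
$X'(k_\Omega)$ orthogonal to $\Be_\infty(X')$. Its image $(w_v)$ in $W(k_\Omega)$ is orthogonal to
$\Be_\infty(W)$. By Theorem \ref{hsthm} there is a point $w\in W(k)$ lying in the connected
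component of $w_v$ for each real $v$. The neutral component of $(G\times P)(k_v)$ acts
transitively on this component, so the fibre $X'_w$ has a $k_v$-point. By Theorem
\ref{linear} (1) it has a $k$-point, and hence so does $X$.

If $G$ is solvable, then $G\ssu$ is unipotent, and every rational fibre of $X'\to W$ has a
rational point. It is then enough to apply Theorem \ref{hsthm} with $\Sigma=\emptyset$.
\end{proof}

To conclude this section we determine when the real places really have to be taken into
account. The mechanism is that of the example in \cite{bcs}, Proposition 3.16. Write
$k_\infty$ for the product of the archimedean completions, and let $G'$ be as in Lemma
\ref{lemz}. One may take $G'=G$ if $G\sss$ is simply connected.

\begin{prop}\label{skoprop}
Assume that $\Sha(A)$ is finite. The following are equivalent.
\begin{enumerate}
\item Every $k$-torsor $X$ under $G$ with a point of $X(k_\Omega)$ orthogonal to $\Be(X)$ is
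trivial.
\item The images of $(G')\sab(k)$ and $G'(k_\infty)$ generate $(G')\sab(k_\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
An everywhere locally trivial $G$-torsor lifts to a $G'$-torsor, because $H^2(k,P)$ satisfies
the Hasse principle. By Lemma \ref{lemqt} we may therefore assume that $G=G'$. By the theorems
of Kneser, Harder and Chernousov (\cite{pr}, Theorems 6.4 and 6.6), the set $H^1(k_v,G\ssu)$ is
trivial for finite $v$, and $H^1(k,G\ssu)\to H^1(k_\infty,G\ssu)$ is bijective.

Assume (2), and let $X$ be as in (1). The torsor $W=X/G\ssu$ is trivial by Theorem \ref{hsthm}.
The image of $X(k_\infty)$ in $W(k_\infty)$ is an orbit of $G(k_\infty)$, so by (2) it contains a
point of $W(k)$. The fibre over this point is a $G\ssu$-torsor which is trivial over $k_\infty$,
hence over $k$.

Conversely, suppose that $g\in G\sab(k_\infty)$ lies outside the subgroup generated by the two
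images. Let $\xi\in H^1(k,G\ssu)$ be the class whose restriction to $k_\infty$ is the coboundary
$\delta(g)$, and let $X$ be the $G$-torsor induced by $\xi$. It has points over all
completions. If it were trivial, we would have $\xi=\delta(g_0)$ for some $g_0\in G\sab(k)$. Then
$g$ would lie in the $G(k_\infty)$-orbit of $g_0$, contrary to assumption. On the other hand,
$W=X/G\ssu$ is the trivial torsor, and $\Be(W)\cong\Be(X)$ by Theorem \ref{sansuc}. Since the
pairing with $\Be(W)$ does not depend on the choice of local points, every point of
$X(k_\Omega)$ is orthogonal to $\Be(X)$. So (1) fails.
\end{proof}

\section{Counterexamples to the Hasse principle}\label{secex}

In this section we prove Theorem \ref{thm2}. Put $B=A/F$, and let $p$ be a prime dividing $|F|$.
Since $B(k)$ is finitely generated, there is a finite Galois extension $K|k$ such that
\begin{equation}\label{choiceK}
F(\kbar)\subset pA(K)\qquad\text{and}\qquad B(k)\subset{\rm Im}\,(A(K)\to B(K)).
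\end{equation}
Fix a surjection $\chi:F(K)\to\Z/p$. We start from a classical failure of the Hasse norm
principle.

\begin{lem}\label{lemtorus}
There are an \'etale $K$-algebra $\Delta$ and an exact sequence of $K$-tori
$$
1\to S_0\to R_{\Delta/K}\G\to T_0\to 1
$$
such that $H^1(K,\widehat S_0)\cong\Z/p$ and $\Sha^1(K,T_0)\neq 0$.
\end{lem}

\begin{proof}
Choose a prime $\ell_1\equiv 1\bmod p$, and then a prime $\ell_2$ which splits completely in
$\Q(\mu_{p\ell_1},\ell_1^{1/p})$, both unramified in $K$. Let $K_i$ be the subfield of degree $p$
of $\Q(\mu_{\ell_i})$. Then $\ell_1$ splits in $K_2$ and $\ell_2$ splits in $K_1$. Hence
$K'=KK_1K_2$ is a Galois extension of $K$ with group
$\Theta=\langle\sigma,\tau\rangle\cong(\Z/p)^2$, all of whose decomposition groups are cyclic.

Let $T_0$ be the norm one torus of $K'|K$. By Tate's theorem (\cite{tate}, \S 11.4), the group
$\Sha^1(K,T_0)$ is dual to $H^3(\Theta,\Z)\cong\Z/p$. Put $\Delta=K'\times K'$, and map
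$R_{\Delta/K}\G$ to $T_0$ by $(x,y)\mapsto\sigma(x)\tau(y)/xy$. This map is surjective on
cocharacters, so its kernel $S_0$ is a torus. Dimension shifting gives
$H^1(K,\widehat S_0)=H^1(\Theta,\widehat S_0)\cong H^2(\Theta,\widehat T_0)\cong H^3(\Theta,\Z)$.
\end{proof}

Define $k$-groups
$$
S=R_{K/k}S_0,\qquad C=S[p],\qquad P=R_{\Delta/k}\GL_p,\qquad Q=P/S,
$$
where $S$ is embedded in $P$ as a group of scalar matrices. The torus $T=R_{K/k}T_0$ is central in
$Q$. There are homomorphisms
$$
d:C\to P,\quad u\mapsto{\rm diag}(1,u,\dots,u^{p-1}),\qquad\text{and}\qquad w:R_{K/k}(\Z/p)\to P,
$$
the second being obtained by Weil restriction from the cyclic permutation matrices. Over $K$
the groups $S$, $C$ and $R_{K/k}(\Z/p)$ are products of factors indexed by $\gal(K|k)$. For
$u=(u_g)$ in $C$ and $i=(i_g)$ in $R_{K/k}(\Z/p)$, write $u^i=(u_g^{i_g})\in S$. With a suitable
choice of the direction of the cyclic permutation we have
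\begin{equation}\label{heis}
w(i)\,d(u)\,w(i)^{-1}=u^i\,d(u).
\end{equation}
So $d$ and $w$ define a homomorphism $C\times R_{K/k}(\Z/p)\to Q$, which is injective on $C$. Let
$\chi':F\to R_{K/k}(\Z/p)$ be the $k$-homomorphism adjoint to $\chi$; its component indexed by
$1\in\gal(K|k)$ is $\chi$. Composing, we obtain a homomorphism $\psi:C\times F\to Q$.

Embed $P$ in some $\SL_n$, and choose a nonzero class $t\in\Sha^1(k,T)=\Sha^1(K,T_0)$. The group $Q$
acts on the right on $Q\subset\SL_n/S$. Let $Z_1\subset Z$ be the twists of these two varieties
by a cocycle representing $t$. As $T$ is central in $Q$, they retain the right action of $Q$,
and $Z_1$ is the right $Q$-torsor induced by $t$. They are homogeneous under the left actions
of $Q$ and $\SL_n$, respectively. Finally put
$$
X_1=(Z_1\times A)/(C\times F),\qquad X=(Z\times A)/(C\times F),
$$
for the free action $(z,a)\cdot(u,f)=(z\psi(u,f),\,a+f)$.

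Then $X_1$ is a homogeneous space of $Q\times A$ with stabiliser isomorphic to $C\times F$, and
$X$ is a homogeneous space of $\SL_n\times A$ whose stabiliser is a central extension of
$C\times F$ by $S$. In both cases the image of the stabiliser in $A$ is $F$. Moreover
$X=\SL_n\times^PX_1$. Since $P$-torsors over local rings are trivial, the projection
$X\to\SL_n/P$ is a Zariski locally trivial fibration with fibre $X_1$.

\begin{lem}\label{nopoint}
Neither $X_1$ nor $X$ has a $k$-rational point.
\end{lem}

\begin{proof}
By local triviality it is enough to consider $X_1$. Suppose that it has a rational point. The
fibre of $Z_1\times A$ over this point is a torsor under $C\times F$, say of class
$(\xi,\varphi)$, and it maps equivariantly to $A$ and to $Z_1$.

The map to $A$ shows that $\varphi$ is the class of the fibre of $A\to B$ over a point of $B(k)$.
By (\ref{choiceK}) it becomes trivial over $K$. Hence $\chi'_*\varphi$ vanishes in
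$H^1(k,R_{K/k}(\Z/p))=H^1(K,\Z/p)$. The map to $Z_1$ shows that $[Z_1]=\psi_*(\xi,\varphi)$ in
$H^1(k,Q)$. Therefore $[Z_1]$ is the image of $d_*\xi\in H^1(k,P)$, and its coboundary in
$H^2(k,S)$ is zero. But this coboundary is the image of $t$ by the map $H^1(k,T)\to H^2(k,S)$,
which is injective by Hilbert's Theorem 90. This is a contradiction.
\end{proof}

\begin{prop}\label{constant}
The pullback of every element of $\br X$ by the morphism $Z\times\{0\}\to X$ is constant.
\end{prop}

\begin{proof}
Put $U=Z/C$. The morphism $U\times A\to X$ is a torsor under $F$. An element $f\in F(K)$ acts by an
automorphism $\rho_f$ of $U_K$ on the first factor, and by translation on the second. Let
$\alpha\in\br(U\times A)$ come from $\br X$. For a point $a$ of $A$, denote by $\alpha_a$ the
restriction of $\alpha$ to $U\times\{a\}$. Then
\begin{equation}\label{invariance}
\rho_f^*\alpha_f=\alpha_0\quad\text{in }\br U_K,\qquad\text{for all }f\in F(K).
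\end{equation}
We have to show that $\alpha_0\in\br U$ becomes constant on $Z$.

Geometrically, $\ov Z=\SL_n/S$ and $\ov U=\SL_n/M$, where $M=S\cdot d(C)\cong S\times C$. Both
varieties have only constant invertible functions. The variety $\ov Z$ is simply connected, and
$\br\ov Z=0$ by Theorem \ref{sansuc}, since $\SL_n$ has trivial Brauer group over $\kbar$. As
twisting by $t$ does not affect the Galois action on Picard groups, we have
$\pic\ov Z=\widehat S$ and $\pic\ov U=\widehat S\oplus\widehat C$ as $\Gamma$-modules.

\smallskip
\noindent\emph{Step 1: for $a\in pA(K)$ the class $\alpha_a-\alpha_0\in\br U_K$ is constant.}
Work over $K$. Lift $\alpha$ to $H^2(U\times A,\mu_m)$ for some $m$, and subtract the pullback of
the restriction of this lift to $U\times\{0\}$. We obtain a class $\theta$ which vanishes on
$U\times\{0\}$. Consider the Leray spectral sequence of the projection $q:U\times A\to A$. By
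smooth base change, $R^iq_*\mu_m$ is the pullback to $A$ of the Galois module $H^i(\ov U,\mu_m)$.
Thus $\theta$ has trivial image in $H^0(A,R^2q_*\mu_m)$, and it defines a class
$\theta_1\in H^1(A,R^1q_*\mu_m)$ which vanishes at $0$.

The module $H^1(\ov U,\mu_m)=\Hom(C(\kbar),\mu_m)$ is killed by $p$. Hence the pullback of
$\theta_1$ under multiplication by $p$ on $A$ is geometrically trivial. As it vanishes at $0$, it
is trivial. So the pullback of $\theta$ by ${\rm id}\times p$ comes from $H^2(A,\mu_m)$, and the
claim follows.

In view of (\ref{choiceK}) and (\ref{invariance}), we conclude that
\begin{equation}\label{invariance2}
\rho_f^*\alpha_0-\alpha_0\in\br U_K\ \text{ is constant for all }f\in F(K).
\end{equation}

\smallskip
\noindent\emph{Step 2: reduction to an algebraic class.}
Let $\beta\in H^1(k,\widehat S)=\br_aZ$ be the class of the pullback of $\alpha_0$. Since
$H^3(k,\kbar^\times)=0$, there is an algebraic class $\gamma\in\br U$ with image
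$$
(\beta,0)\in H^1(k,\widehat S)\oplus H^1(k,\widehat C)=\br_aU.
$$
The covering $\ov Z\to U$ is Galois with group $\Pi=C(\kbar)\rtimes\Gamma$, and its
Hochschild--Serre spectral sequence gives an exact sequence
$$
H^2(\Pi,\kbar^\times)\to\br U\to H^1(\Pi,\widehat S).
$$
The finite group $C(\kbar)$ acts trivially on the lattice $\widehat S$, so restriction identifies
the last term with $H^1(k,\widehat S)$. Hence $\alpha_0-\gamma$ comes from $H^2(\Pi,\kbar^\times)$.
Now $\rho_f$ lifts to an automorphism of $Z_K$ which commutes with $C$, so over $K$ it fixes every
class coming from $H^2(\Pi,\kbar^\times)$. Therefore (\ref{invariance2}) also holds with $\gamma$
in place of $\alpha_0$.

\smallskip
\noindent\emph{Step 3: the vanishing of $\beta$.}
Choose $f\in F(K)$ with $\chi(f)=1$. The automorphism $\rho_f$ acts on $\pic\ov U=\widehat M$
through conjugation by $w(\chi'(f))$. By (\ref{heis}) this action is
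$$
(s,c)\mapsto\bigl(s,\ c\pm\chi'(f)\cdot s|_C\bigr),\qquad s\in\widehat S,\ c\in\widehat C,
$$
where $\chi'(f)$ multiplies each factor of $\widehat C$ by the corresponding component. By Step 2
it fixes the image of $(\beta,0)$ in $H^1(K,\widehat S\oplus\widehat C)$.

Let $\beta_1\in H^1(K,\widehat S_0)$ be the component of the restriction $\beta_K$ indexed by
$1\in\gal(K|k)$. The corresponding factor of $\widehat C$ is $\widehat S_0/p$, and we have just
shown that $\beta_1$ maps to zero in $H^1(K,\widehat S_0/p)$. So $\beta_1$ lies in
$pH^1(K,\widehat S_0)$, which is zero by Lemma \ref{lemtorus}. But $\beta\mapsto\beta_1$ is the
isomorphism of Shapiro's lemma. Hence $\beta=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{nopoint} the varieties $X$ and $X_1$ have no rational point. Since $t$ is
everywhere locally trivial and $Z_1$ is geometrically integral, $Z_1$ has an adelic point. By
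Proposition \ref{constant}, its image in $X({\bf A}_k)$ is orthogonal to $\br X$. This proves (1).

By the local triviality of $X\to\SL_n/P$, some open neighbourhood of $X_1$ in $X$ admits a
retraction onto $X_1$. Every element of $\brnr X_1$ is therefore the restriction of an element of
$\brnr X$, and so becomes constant on $Z_1\times\{0\}$. This proves (2).
\end{proof}

\end{document}
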